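\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fpmod}{mod}

\begin{document}

\begin{center}
{\Large\bf Maximal rigid subcategories and cluster tilting:\\[2pt]
a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Zhou and Zhu proved that if a $2$-CY triangulated category has a cluster
tilting subcategory, then all its functorially finite maximal rigid
subcategories are cluster tilting. We obtain this theorem by applying one
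elementary rigidity criterion twice. The proof uses only long exact
$\Hom$-sequences, and does not need the octahedral axiom. Their theorem on
the Gorenstein property is recovered from the same criterion.
\end{abstract}

\section{Introduction}

When a cluster algebra is modelled by a $2$-Calabi-Yau ($2$-CY)
triangulated category, its clusters correspond to cluster tilting objects
\cite{BMRRT,GLS,BIRS}. There is also the weaker notion of a maximal rigid
object or subcategory. A cluster tilting subcategory contains every object
which has no extensions with it, while a maximal rigid subcategory need
only contain the rigid ones. The two notions differ for some hypersurface
singularities \cite{BIKR} and for cluster tubes \cite{BMV}.
\medskip

Zhou and Zhu \cite[Theorem 2.6]{ZZ} showed that, for functorially finite
subcategories, the difference disappears as soon as one cluster tilting
subcategory exists. The case of objects in algebraic categories is due to
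Buan, Iyama, Reiten and Scott \cite[Theorem II.1.8]{BIRS}. Another proof
for objects goes through $\tau$-tilting theory \cite[Section 4]{AIR}, and
relative versions were given in \cite[Theorem 3.7]{YZZ} and
\cite[Theorem 2.4]{ZhZ}.
\medskip

The proofs in \cite{ZZ,YZZ,ZhZ} have a common plan. Let $\R$ be maximal
rigid, let $X$ have no extensions with $\R$, and write $X$ as the cone of a
morphism $T_1\to T_0$ in the given cluster tilting subcategory. One first
proves that the cone of a left $\R$-approximation of $T_i$ is rigid, and
hence in $\R$. Next one shows that an approximation of $T_0$ induces an
approximation of $T_1$. The octahedral axiom then places $X$ in a triangle
with the two cones, and finally this triangle is shown to split.
\medskip

The purpose of this note is to remove everything after the first step. We
restate the computation behind that step as a criterion which does not
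mention approximations (Lemma \ref{criterion}). In this form it applies to
$X$ itself and shows that $X$ is rigid, so that $X\in\R$ by maximality. The
computation is modelled on the proof of \cite[Lemma 2.4]{ZZ}, which has
antecedents in \cite{GLS,BIRS}. Our contribution is the formulation of the
criterion and its second application.
\medskip

Section 2 contains the criterion and the proof of the theorem, and depends
on no cited result. In Section 3 we add a short derivation, along the lines
of \cite{KR}, of the Gorenstein property \cite[Theorem 4.4]{ZZ}.

\section{From maximal rigid subcategories to cluster tilting subcategories}

Let $k$ be a field and $D=\Hom_k(-,k)$. We fix a $k$-linear, $\Hom$-finite,
Krull-Schmidt triangulated category $\C$ with shift $[1]$, and write
$\Ext^1(X,Y)=\Hom(X,Y[1])$. We assume that $\C$ is $2$-CY, that is,
\[
\Ext^1(X,Y)\cong D\Ext^1(Y,X)
\]
naturally in $X$ and $Y$. Subcategories are full and closed under
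isomorphisms, finite direct sums and direct summands.
\medskip

A morphism \emph{factors through} a subcategory $\R$ if it factors through
some object of $\R$. A \emph{left $\R$-approximation} of $M$ is a morphism
$M\to R$ with $R\in\R$ through which every morphism from $M$ to an object
of $\R$ factors. Right approximations are dual, and $\R$ is
\emph{functorially finite} if every object has approximations of both
kinds.

\begin{defn}
\begin{enumerate}
\item An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and a subcategory
$\R$ is \emph{rigid} if $\Ext^1(\R,\R)=0$.
\item A rigid subcategory is \emph{maximal rigid} if no rigid subcategory
contains it properly.
\item A functorially finite subcategory $\T$ is \emph{cluster tilting} if
$\T=\{X\in\C\mid\Ext^1(X,\T)=0\}$.
\end{enumerate}
\end{defn}

We recall a familiar fact from \cite{KR}, together with its proof.

\begin{rem}\label{presentation}
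If $\T$ is cluster tilting, then each $X\in\C$ lies in a triangle
$T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in\T$. Indeed, complete a right
$\T$-approximation $T_0\to X$ to a triangle. For $T\in\T$, the first map in
the exact sequence
\[
\Hom(T,T_0)\to\Hom(T,X)\to\Ext^1(T,T_1)\to\Ext^1(T,T_0)=0
\]
is onto. So $\Ext^1(\T,T_1)=0$, and $T_1\in\T$ by the $2$-CY property.
\end{rem}

From now on $\R$ is a functorially finite maximal rigid subcategory, and
\begin{equation}\label{perp}
\Z=\{X\in\C\mid\Ext^1(X,\R)=0\}=\{X\in\C\mid\Ext^1(\R,X)=0\}.
\end{equation}
We have $\R\subseteq\Z$, with equality exactly when $\R$ is cluster
tilting. By maximality, every rigid object of $\Z$ belongs to $\R$.

\begin{lem}\label{criterion}
Let $A\to B\xrightarrow{g}X\xrightarrow{h}A[1]$ be a triangle with
$X\in\Z$. If $g$ and all morphisms $A\to X$ factor through $\R$, then
$X\in\R$.
\end{lem}

\begin{proof}
Let $u\colon X\to X[1]$. Since $g$ factors through $\R$ and
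$\Hom(\R,X[1])=0$, we have $ug=0$. Hence $u=v[1]\circ h$ for some
$v\colon A\to X$. Since $v[1]$ factors through $\R[1]$ and
$\Hom(X,\R[1])=0$, we have $u=0$. Thus $X$ is rigid, and so $X\in\R$.
\end{proof}

We apply the lemma first to the cone of an approximation. This reproves the
statement on cones in \cite[Lemma 2.4]{ZZ}; see also \cite{BIRS}.

\begin{cor}\label{rigid}
Let $M$ be a rigid object. Then there is a triangle $M\to R\to Y\to M[1]$
with $R,Y\in\R$, and every morphism from $M$ to an object of $\Z$ factors
through $\R$.
\end{cor}

\begin{proof}
Complete a left $\R$-approximation $M\to R$ to a triangle
$M\to R\to Y\to M[1]$. For each $X\in\Z$ there is an exact sequence
\begin{equation}\label{sequence}
\Hom(R,X)\to\Hom(M,X)\to\Ext^1(Y,X)\to\Ext^1(R,X)=0.
\end{equation}
The first map is onto when $X\in\R$, so $Y\in\Z$. Every morphism $M\to Y$
lifts to $R$, because $\Hom(M,M[1])=0$. Hence $Y\in\R$ by Lemma
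\ref{criterion}. Therefore $\Ext^1(Y,X)=0$ for all $X\in\Z$, and the first
map in \eqref{sequence} is onto for all $X\in\Z$.
\end{proof}

A second application gives the main result, which is
\cite[Theorem 2.6]{ZZ}.

\begin{thm}\label{main}
Suppose that $\C$ has a cluster tilting subcategory $\T$. Then any
functorially finite maximal rigid subcategory $\R$ of $\C$ is cluster
tilting.
\end{thm}

\begin{proof}
Let $X\in\Z$, and take a triangle $T_1\to T_0\to X\to T_1[1]$ as in Remark
\ref{presentation}. Since $T_0$ and $T_1$ are rigid, all morphisms from
them to $X$ factor through $\R$ by Corollary \ref{rigid}. Hence $X\in\R$ by
Lemma \ref{criterion}.
\end{proof}

\begin{rem}
The $2$-CY property was used only to know that $\Ext^1(X,Y)$ and
$\Ext^1(Y,X)$ vanish together. The proof is therefore valid in any
triangulated category with this symmetry, without a ground field,
$\Hom$-finiteness or the Krull-Schmidt property.
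\end{rem}

\section{The Gorenstein property}

In this section $\C$ need not have a cluster tilting subcategory. Write
$\mathcal X*\mathcal Y$ for the full subcategory of objects $E$ which lie
in a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and
$Y\in\mathcal Y$. Let $\A=(\R[-1]*\R)/\R$ be the quotient by the morphisms
which factor through $\R$. An $\R$-module is a contravariant $k$-linear
functor from $\R$ to vector spaces, and $\fpmod\R$ is the category of
finitely presented $\R$-modules. Put $HX=\Hom(-,X)|_{\R}$. The functor $H$
sends triangles to long exact sequences and vanishes on $\R[1]$.
\medskip

We use two standard facts, neither of which involves maximality.
\begin{enumerate}
\item[(a)] As $\R$ is rigid, $H$ induces an equivalence
$(\R*\R[1])/\R[1]\simeq\fpmod\R$ \cite[Proposition 6.2]{IY}. After a shift,
this gives $\A\simeq\fpmod\R$.
\item[(b)] The finitely presented modules over an additive category with
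weak kernels are closed under kernels and cokernels among all modules
\cite{Au}. A weak kernel of a morphism in $\R$ is obtained from a right
$\R$-approximation of its cocone, so $\fpmod\R$ is abelian. By Yoneda's
lemma it has enough projectives, and these are the modules $HR$ with
$R\in\R$.
\end{enumerate}

The next theorem is \cite[Theorem 4.4]{ZZ}, where it is proved by
describing the kernels and cokernels in $\A$. The method below is that of
Keller and Reiten \cite{KR} for cluster tilting subcategories, with
Corollary \ref{rigid} in place of Remark \ref{presentation}; we claim no
novelty for it.

\begin{thm}
The abelian category $\A$ has enough projectives and enough injectives, and
is Gorenstein of dimension at most one. That is, its injectives have
projective dimension at most one, and its projectives have injective
dimension at most one.
\end{thm}

\begin{proof}
By (a) we may work in $\fpmod\R$, which has enough projectives by (b). Let
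$R\in\R$. The $2$-CY property gives $H(R[2])\cong D\Hom(R,-)|_{\R}$. Hence
$\Hom(F,H(R[2]))\cong DF(R)$ naturally in the $\R$-module $F$, and
$H(R[2])$ is an injective module.

Corollary \ref{rigid}, applied to the rigid objects $R[1]$ and $R[-2]$,
provides triangles
\[
R[1]\to R_1\to R_0\to R[2],\qquad R[-2]\to R^0\to R^1\to R[-1]
\]
with $R_i,R^i\in\R$. Since $H$ vanishes on $\R[1]$, they induce exact
sequences
\begin{gather}
0\to HR_1\to HR_0\to H(R[2])\to 0,\label{proj}\\
0\to HR\to H(R^0[2])\to H(R^1[2])\to 0.\label{inj}
\end{gather}
By \eqref{proj}, each module $H(R[2])$ lies in $\fpmod\R$ and has
projective dimension at most one. By \eqref{inj}, each projective has
injective dimension at most one.

It remains to embed an arbitrary $F\in\fpmod\R$ in some $H(R[2])$. This
will show both that there are enough injectives and that each injective is
a summand of such a module. Write $F$ as the cokernel of $Hf$ for a
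morphism $f$ in $\R$. Then $F\cong HX$, where $X$ is the cone of $f$.
Choose $e\colon X\to R[2]$ such that $e[-2]$ is a left $\R$-approximation.
For every $R'\in\R$ the map $\Hom(e,R'[2])$ is surjective, so its dual
$\Hom(R',e)$ is injective. Thus $He$ is the required embedding.
\end{proof}

\end{document}
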